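\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\ex{\mathrm{ex}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bv}{\mathbf v}

\title{The number of matchings in a graph with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\'egman, and Kahn and Lov\'asz, found the sharp bound on the number of
perfect matchings in a graph with given degrees. For the number of all
matchings, Davies, Jenssen, Perkins and Roberts found the sharp bound for
regular graphs. We prove it for arbitrary degrees and every fugacity.
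As an application, for $H=K_{2,t}$ or $K_{3,3}$ and every fixed $p$, we
determine the probability that $G(n,p)$ is $H$-free up to a factor
$e^{o(\ex(n,H))}$. It follows that almost all $H$-free graphs have
$(\frac12+o(1))\ex(n,H)$ edges. The proofs develop the degree induction and
the deferred constraints that Yang used to count $C_4$-free graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a graph $F$ and $\lambda>0$, let $Z_F(\lambda)=\sum_M\lambda^{|M|}$,
where $M$ runs over the matchings of $F$, the empty one included. Write
\[
 Z_d(\lambda)=Z_{K_{d,d}}(\lambda)=\sum_{j=0}^d\binom dj^2j!\,\lambda^j .
\]
How large can $Z_F(\lambda)$ be when the degrees of $F$ are prescribed?

Two cases are understood. The first is that of perfect matchings, where
Br\'egman~\cite{Bregman} proved the bound
$\prod_v(d_F(v)!)^{1/(2d_F(v))}$ for bipartite graphs, and Kahn and
Lov\'asz extended it to all graphs; see~\cite{AF}. The second is that of
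regular graphs, the subject of the Upper Matching Conjecture~\cite{FKM}.
After work in~\cite{CGT,IK}, Davies, Jenssen, Perkins and
Roberts~\cite{DJPR} proved that $Z_F\le Z_d^{\,n/(2d)}$ for every
$d$-regular graph $F$ on $n$ vertices, and the conjecture itself was proved
for large $n$ in~\cite{DJP}.

For irregular graphs, the bounds we know of are not sharp. Ilinca and
Kahn~\cite{IK} bounded the number of matchings of each size in terms of the
degrees, with an error that is exponential in $n$ for fixed degrees.
Yang~\cite{Yang1} proved that $\log_2Z_F(1)\le\frac12\sum_v\sqrt{d_F(v)}$,
which is tight when all degrees are $1$. The corresponding problem for
independent sets was the subject of a conjecture of Kahn, proved by Sah,
Sawhney, Stoner and Zhao~\cite{SSSZ}. Their bound is a product over edges,
and its analogue for matchings is false: the path with three edges has
$5>3\cdot7^{1/4}$ matchings. We show that the product over vertices is the
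right one.

\begin{theorem}\label{thm:matching}
For every graph $F$ without isolated vertices and every $\lambda>0$,
\[
 Z_F(\lambda)\le\prod_{v\in V(F)}Z_{d_F(v)}(\lambda)^{1/(2d_F(v))}.
\]
Equality holds if and only if every component of $F$ is a balanced complete
bipartite graph.
\end{theorem}

The regular case is the bound of~\cite{DJPR}, and the limit
$\lambda\to\infty$ is the Kahn--Lov\'asz theorem. The proof uses neither.

Theorem~\ref{thm:matching} also solves a problem about graphs with a
forbidden subgraph. Let $2\le s\le t$ and $\kappa=(t-s+1)^{1/s}$.
F\"uredi~\cite{FurediUpper} proved that
$\ex(n,K_{s,t})\le(\frac\kappa2+o(1))n^{2-1/s}$, and equality holds for
$K_{2,t}$~\cite{FurediLower} and $K_{3,3}$~\cite{Brown}.
Yang~\cite{Yang1,Yang2} recently showed that there are at most
$2^{(\kappa/2+o(1))n^{2-1/s}}$ $K_{s,t}$-free graphs on $[n]$. For
$H=K_{2,t}$ and $H=K_{3,3}$, this gives the probability that $G(n,1/2)$ is
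$H$-free up to a factor $e^{o(\ex(n,H))}$. We obtain the same precision for
every fixed edge probability. Let
\[
 \gamma_s(\lambda)=\max_{k\ge1}\frac{\log Z_k(\lambda)}{k^{2-1/s}},
\]
where $\log$ is the natural logarithm.

\begin{theorem}\label{thm:random}
Let $H=K_{s,t}$, where $s=2\le t$ or $s=t=3$. Fix $0<p<1$ and let
$\lambda=p/(1-p)$. Then
\[
 \mathbb P\bigl(G(n,p)\text{ is $H$-free}\bigr)
 =(1-p)^{\binom n2}\exp\bigl((\gamma_s(\lambda)+o(1))\ex(n,H)\bigr).
\]
\end{theorem}

The term $k=1$ corresponds to the subgraphs of an extremal graph. It is the
largest at $p=1/2$, but for $C_4$ the term $k=2$ already exceeds it at
$\lambda=0.9$, and the best $k$ tends to infinity as $p\to0$. For other
pairs $(s,t)$ we prove only an upper bound (Theorem~\ref{thm:upper}).

Balogh, Bollob\'as and Simonovits~\cite{BBS} conjectured that, for bipartite
$H$ containing a cycle, almost all $H$-free graphs have between
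$c\,\ex(n,H)$ and $(1-c)\ex(n,H)$ edges for some $c>0$. Balogh and Samotij
confirmed this for $K_{2,t}$, with lower bound
$\frac1{12}\ex(n,H)$~\cite{BSst}, and proved the lower bound
$\frac1{20}\ex(n,H)$ for $K_{3,3}$~\cite{BSmm}. We determine the constant.

\begin{corollary}\label{cor:edges}
Let $H$, $p$ and $\lambda$ be as in Theorem~\ref{thm:random}. Suppose that a
unique $k$ attains $\gamma_s(\lambda)$, which is so for all $p$ outside a
discrete subset of $(0,1)$. Conditioned on being $H$-free, $G(n,p)$ has
\[
 \Bigl(\frac{\lambda Z_k'(\lambda)}{k^{2-1/s}Z_k(\lambda)}+o(1)\Bigr)\ex(n,H)
\]
edges with high probability. In particular, almost all $H$-free graphs on
$[n]$ have $(\frac12+o(1))\ex(n,H)$ edges.
\end{corollary}

Both theorems grow out of~\cite{Yang1}. Yang's matching bound is proved by
following a sum of functions of the degrees through a deletion recurrence.
We do the same with the exact functions, and with a recurrence that, like
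Schrijver's proof of Br\'egman's theorem~\cite{Schrijver}, deletes both ends
of an edge. The new points are to differentiate in $\lambda$ and to compare
different degrees by a weighted AM--GM inequality. For
Theorem~\ref{thm:random} we follow Yang in deferring some constraints and
splitting vertices, so that the graphs in a container become matchings. The
weights $|S|^{1-1/s}$ and the weighted form of F\"uredi's argument appear
in~\cite{Yang2}. The lower bound is the blow-up construction of Morris and
Saxton~\cite{MS}.

In Section~\ref{sec:prelim} we reduce Theorem~\ref{thm:random} and
Corollary~\ref{cor:edges} to a single upper bound. That bound is proved in
Sections~\ref{sec:containers} and~\ref{sec:counting}.
Section~\ref{sec:matching} proves Theorem~\ref{thm:matching} and can be read
on its own.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}

Graphs are finite and simple, and a graph on $[n]$ is identified with its
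edge set. We use $N_G(v)$, $N_G[v]$, $d_G(v)$ and $\Delta(G)$ for the
neighborhood, closed neighborhood, degree and maximum degree. Put
$\psi_k(\lambda)=\frac1k\log Z_k(\lambda)$ for $k\ge1$, so that
$\gamma_s=\max_k\psi_k/k^{1-1/s}$. Since $\psi_k\le\log(1+k\lambda)$, only
finitely many $k$ compete for this maximum on any compact subset of
$(0,\infty)$.

Fix $2\le s\le t$ and $\lambda>0$. Implied constants depend only on these,
and $n$ is large. Let $\gamma=\gamma_s(\lambda)$ and choose an integer
$L\ge9$ such that
\begin{equation}\label{eq:L}
 \log(1+k\lambda)\le\tfrac\gamma2k^{1/4}\qquad\text{for all }k\ge L.
\end{equation}
In Sections~\ref{sec:containers} and~\ref{sec:counting},
\begin{equation}\label{eq:parameters}
 \begin{gathered}
 \nu=n^{1-1/s},\qquad N=n\nu,\qquad h=st,\qquad b=n^\eta,\\
 R=b^{h(h+2)},\qquad\theta=R^{-12s-6},\qquad r=R^2/\theta,
 \end{gathered}
\end{equation}
where the constant $\eta>0$ is so small that $r^{5L}\le n^{1/s^2}$.

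We need the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}: if no $a$
vertices of $X$ have $t$ common neighbors in a bipartite graph with parts
$X$ and $Y$, then the number of edges is at most
\begin{equation}\label{eq:KST}
 (t-1)^{1/a}|X||Y|^{1-1/a}+(a-1)|Y|.
\end{equation}
In particular, $\ex(m,K_{s,t})\le tm^{2-1/s}$ for every $m$.

\subsection{Reduction to an upper bound}\label{sec:reduction}

Let $Y_n(\lambda)=\sum_I\lambda^{e(I)}$, summed over the $K_{s,t}$-free
graphs $I$ on $[n]$.

\begin{theorem}\label{thm:upper}
For all fixed $2\le s\le t$ and $\lambda>0$ there is $\varepsilon>0$ such that
\[
 \log Y_n(\lambda)\le\tfrac\kappa2\gamma_s(\lambda)\,n^{2-1/s}
 +O(n^{2-1/s-\varepsilon}).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:random} assuming Theorem~\ref{thm:upper}]
The probability equals $(1-p)^{\binom n2}Y_n(\lambda)$, and
$\ex(n,H)=(\frac\kappa2+o(1))n^{2-1/s}$. This gives the upper bound.

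For the lower bound, let $k$ attain $\gamma_s(\lambda)$. Take an extremal
graph on $\lfloor n/k\rfloor$ vertices, replace each vertex by $k$ copies,
and replace each edge by any matching between the two sets of copies. In the
resulting graph, two copies of one vertex are nonadjacent and have no common
neighbor. A copy of $H$ would therefore project injectively to the extremal
graph, so there is none. Hence
\[
 \log Y_n(\lambda)\ge\ex(\lfloor n/k\rfloor,H)\log Z_k(\lambda)
 =(\gamma_s(\lambda)+o(1))\ex(n,H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
The functions $\psi_k/k^{1-1/s}$ are analytic and have distinct slopes
$k^{1/s}$ at $0$, so ties occur only on a discrete set. If $k$ is the unique
maximizer at $\lambda$, it is the maximizer nearby. Then
$y\mapsto\gamma_s(\lambda e^y)$ is differentiable at $0$, and its derivative
$\beta$ is the constant in the statement. Fix $\varepsilon>0$. By Markov's
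inequality and Theorem~\ref{thm:random}, for fixed $y>0$ the conditional
probability of having at least $(\beta+\varepsilon)\ex(n,H)$ edges is at most
\[
 e^{-y(\beta+\varepsilon)\ex(n,H)}\frac{Y_n(\lambda e^y)}{Y_n(\lambda)}
 =e^{(\gamma_s(\lambda e^y)-\gamma_s(\lambda)-y(\beta+\varepsilon)+o(1))\ex(n,H)}.
\]
This tends to $0$ if $y$ is small. The lower tail is treated with $y<0$.

For the last assertion it suffices to show that $\psi_k(1)<\sqrt k\log2$ for
$k\ge2$, since then $k=1$ is the unique maximizer at $\lambda=1$ and
$\beta=\frac12$. For $k=2,3,4,5$ this follows from
$Z_k(1)=7,34,209,1546$. For $k>5$, Lemma~\ref{lem:increments} below gives
$\psi_k(1)\le\psi_5(1)+\log(k/5)<\log k-0.14$, while
$\log k-\sqrt k\log2\le2\log(2/\log2)-2<0.12$.
\end{proof}

\subsection{Outline of the proof}\label{sec:outline}

Up to a negligible number of edges, every $K_{s,t}$-free graph lies in one of
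a small family of containers $C$. A container may have many copies of
$K_{s,t}$, but it comes with a graph $\Gamma$ of small degree on its edges
such that each copy includes a $\Gamma$-adjacent pair. These pairs are the
deferred constraints.

We join two vertices $v,v'$ in a graph $D$ if $uv$ and $uv'$ are
$\Gamma$-adjacent for many $u$, and we cut each neighborhood in $C$ into
cells of bounded diameter in $D$. A $K_{s,t}$-free graph rarely sends two
edges from a vertex into one of its cells. It is thus essentially a matching
in the graph obtained by splitting every vertex according to its cells.
By Theorem~\ref{thm:matching}, a small cell $S$ contributes at most
$\frac\gamma2|S|^{1-1/s}$ to $\log Y_n(\lambda)$. A weighted version of
F\"uredi's argument shows that the total weight of the cells is at most
$(\kappa+o(1))N$. For $\lambda=1$, lossy estimates for cells with $|S|\ge2$
can suffice. For small $\lambda$ these cells carry the main term, and the
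sharp bound is needed.

\section{Constructing the containers}\label{sec:containers}

This section is devoted to the following statement.

\begin{proposition}\label{prop:containers}
There is a family $\cC$ of at most $e^{O(N\log^2n/b)}$ pairs $(C,\Gamma)$,
where $C$ is a graph on $[n]$ and $\Gamma$ is a graph with vertex set $E(C)$,
such that
\begin{enumerate}
\item[(a)] $\Delta(C)\le R\nu$ and $\Delta(\Gamma)\le R$;
\item[(b)] every copy of $K_{s,t}$ in $C$ has two edges adjacent in $\Gamma$;
\item[(c)] every $K_{s,t}$-free graph $I$ on $[n]$ satisfies
$|I\setminus C|=O(N/b)$ for some $(C,\Gamma)\in\cC$.
\end{enumerate}
\end{proposition}

Call a family $\cG$ a \emph{$\tau$-cover} of a hypergraph with vertex set $C$
if its members are subsets of $C$ of size at least $2$, every hyperedge
contains one of them, and $\sum_{E\in\cG}\tau^{|E|}\le\tau|C|$. We use
Theorem~A of Campos and Samotij.

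\begin{theorem}[\cite{CS}]\label{thm:CS}
Let $\cH$ be an $h$-uniform hypergraph on a finite set $V$, and let
$0<\tau\le1/(8h^2)$. There is a family of sets $C\subseteq V$, indexed by
subsets of $V$ of size at most $8h^2\tau|V|$, such that every independent set
of $\cH$ lies in some $C$ and each $\cH[C]$ has a $\tau$-cover.
\end{theorem}

From now on, $\cH$ is the hypergraph on $E(K_n)$ formed by the copies of
$K_{s,t}$. We may assume that each member of a cover lies in a copy.

\subsection{Graphs with a light cover}

The next lemma uses vertex sampling in the manner of Ferber, McKinley and
Samotij~\cite{FMS}.

\begin{lemma}\label{lem:sampling}
If $\cH[C]$ has a $\tau$-cover and $\tau e(C)\ge N/(2b)$, then
$\tau>b^{-h-2}$.
\end{lemma}

\begin{proof}
Suppose that $\tau\le b^{-h-2}$, and let $\cG$ be the cover. Put
$\xi=b^{-h}$ and $q=9tb\tau/\xi\le1$. Keep each vertex with probability
$\xi^s$, and each edge of $C$ between kept vertices with probability $q$,
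all independently. The expected number of edges kept is
\[
 X=\xi^{2s}q\,e(C)=9tb\,\xi^{2s-1}\tau e(C)\ge\tfrac92t\,\xi^{2s-1}N.
\]
A member $E$ of $\cG$ spans $i$ vertices in the class of size $s$ of a copy
of $K_{s,t}$ and $j$ in the other, where $i,j\ge1$ and $i+j\ge3$. Since
\[
 s(i+j-2)-(ij-1)=(s-i)(j-1)+(s-1)(i-1)\ge1,
\]
we have $s(i+j-2)\ge|E|$. So $E$ survives with probability at most
$\xi^{2s}(\xi q)^{|E|}\le\xi^{2s}(9tb)^h\tau^{|E|}$. The expected number of
survivors is therefore at most $\xi(9tb)^{h-1}X\le X/2$.

Deleting one edge from each survivor leaves a $K_{s,t}$-free graph with at
least $\frac94t\,\xi^{2s-1}N$ edges on average. But $\xi^sn\ge1$, so the
number $m$ of kept vertices satisfies $\mathbb Em^2\le2(\xi^sn)^2$. By
Jensen's inequality,
$\mathbb E\,\ex(m,K_{s,t})\le t\,\mathbb Em^{2-1/s}\le2t\,\xi^{2s-1}N$, a
contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:containers}}

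Start from $V=E(K_n)$. Apply Theorem~\ref{thm:CS} to $\cH[V]$ with
$\tau=N/(b\max\{|V|,N\})$, and repeat the process with each resulting set
that has fewer than $|V|/2$ elements in place of $V$. Each application yields
$e^{O(N\log n/b)}$ sets, and the depth of the recursion is $O(\log n)$. We
end with $e^{O(N\log^2n/b)}$ graphs, and every $K_{s,t}$-free graph lies in
one of them.

Let $C'$ be one of these graphs, obtained from $V$ with parameter $\tau$ and
cover $\cG$. Then $\tau>b^{-h-2}$. This is clear if $|V|\le N$, and otherwise
it follows from Lemma~\ref{lem:sampling}, because $e(C')\ge|V|/2$. As
$\tau e(C')\le N/b$, we obtain
\[
 e(C')\le b^{h+1}N,\qquad|\cG|\le\tau^{-h}N/b\le RN/b.
\]
Choose one pair of elements from each member of $\cG$, and let $\Gamma'$ be
the graph formed by these pairs. At most $2N/b$ edges of $C'$ have degree
above $R$ in $\Gamma'$. The set $W$ of vertices of degree above $R\nu$ in
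$C'$ has size at most $2n/b$. Remove from $C'$ those edges and all edges
meeting $W$, call the result $C$, and let $\Gamma=\Gamma'[E(C)]$.

Properties (a) and (b) are immediate. By~\eqref{eq:KST}, applied to disjoint
copies of $W$ and $[n]$, a $K_{s,t}$-free graph has $O(|W|\nu+n)=O(N/b)$
edges meeting $W$. This gives (c).\qed

\section{Counting the graphs in a container}\label{sec:counting}

Fix a pair $(C,\Gamma)\in\cC$. Our aim is the following bound.

\begin{proposition}\label{prop:count}
Summing over the $K_{s,t}$-free graphs $I\subseteq C$, we have
\[
 \log\sum_I\lambda^{e(I)}\le\tfrac\kappa2\gamma N+O(N\log n/b).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Describe a $K_{s,t}$-free graph $I$ by a pair $(C,\Gamma)$ as in
Proposition~\ref{prop:containers}(c), the set $I\setminus C$ and the graph
$I\cap C$. The sets of $O(N/b)$ edges have total $\lambda$-weight
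$e^{O(N\log n/b)}$. Hence
$\log Y_n(\lambda)\le\frac\kappa2\gamma N+O(N\log^2n/b)$, and we may take
$\varepsilon=\eta/2$.
\end{proof}

\subsection{From subgraphs to matchings}\label{sec:cells}

Say that distinct vertices $v,v'$ \emph{conflict at $u$} if $uv$ and $uv'$
are edges of $C$ adjacent in $\Gamma$. Let $c(v,v')$ be the number of such
$u$, and let $D$ be the graph of pairs with $c(v,v')\ge\theta\nu$. For every
$v$,
\begin{equation}\label{eq:conflicts}
 \sum_{v'}c(v,v')\le R\,d_C(v)\le R^2\nu,
\end{equation}
so $\Delta(D)\le r$.

\begin{lemma}\label{lem:cells}
The vertex set of any graph $J$ can be partitioned into cells so that two
vertices of a cell are at distance at most $4L$ in $J$, and the following
holds. For $v$ in a cell $S$, put $g(v)=|S|^{-1}$ if $|S|<L$ and
$g(v)=|S|^{-3/2}$ otherwise. Then $\sum_{v\in N_J[x]}g(v)\le1$ for every
vertex $x$.
\end{lemma}

\begin{proof}
Make each component with fewer than $L$ vertices a cell. In any other
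component, begin with all vertices unused. While some ball of radius $L$ has
at least $L$ unused vertices, take a ball with the most, call its unused
vertices a \emph{core}, and mark them used. Every ball of radius $L$ in the
component has at least $L$ vertices. So each vertex still unused at the end
is within distance $L$ of a core, and we attach it to one such core. The
enlarged cores are the cells. Each has at least $L$ vertices and lies in a
ball of radius $2L$.

For $x$ in such a component, list $N_J[x]$ as $v_1,v_2,\ldots$, starting with
the vertices that were never used and continuing in reverse order of use.
There are fewer than $L$ of the first kind. If $v_j$ lies in a core, then
$v_1,\ldots,v_j$ were all unused when that core was chosen, so the core has
at least $j$ vertices. Thus the sum is at most
$\sum_{j\ge1}\max\{j,L\}^{-3/2}\le3L^{-1/2}\le1$.
\end{proof}

For each $u\in[n]$, apply the lemma to $D[N_C(u)]$ to get a partition $\cP_u$
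and a function $g_u$. Set $g_u=0$ outside $N_C(u)$, and define
\[
 f_u=g_u^{1/s},\qquad w(u)=\sum_vf_u(v).
\]
A maximal independent set is dominating. Hence, for $Y\subseteq N_C(u)$,
\begin{equation}\label{eq:independence}
 \sum_{v\in Y}g_u(v)\le\alpha(D[Y]),
\end{equation}
where $\alpha$ denotes the independence number.

Let $F$ be the graph whose vertices are the pairs $(u,S)$ with $S\in\cP_u$,
and which has, for each $uv\in C$, one edge joining $(u,S)$ to $(v,T)$, where
$v\in S$ and $u\in T$. The edges of $F$ correspond bijectively to those of
$C$, and $(u,S)$ has degree $|S|$.

\begin{lemma}\label{lem:split}
Summing over the $K_{s,t}$-free graphs $I\subseteq C$, we have
\[
 \sum_I\lambda^{e(I)}\le e^{O(N\log n/b)}Z_F(\lambda).
\]
Moreover, $\log Z_F(\lambda)\le\frac\gamma2\sum_uw(u)$.
\end{lemma}

\begin{proof}
The graph of pairs at distance at most $4L$ in $D$ has maximum degree
$O(r^{4L})$, so it is a union of $O(r^{4L})$ matchings. Given one of these
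matchings $P$ and a graph $I$, join $\{v,v'\}\in P$ to $u\in[n]$ when
$uv,uv'\in I$. No $\lceil s/2\rceil$ members of $P$ have $t$ common neighbors
in this bipartite graph. Since $\lceil s/2\rceil\le s-1$, it has
$O(n^{2-1/(s-1)})$ edges by~\eqref{eq:KST}. Therefore $I$ has
$O(r^{4L}n^{2-1/(s-1)})=O(N/b)$ pairs of edges $uv,uv'$ with $v$ and $v'$ in
the same cell of $\cP_u$. Removing these edges leaves a matching of $F$, and
the first bound follows.

For every vertex $z$ we have $Z_F\le(1+\lambda d_F(z))Z_{F-z}$. Use this to
delete the vertices $(u,S)$ with $|S|\ge L$. By~\eqref{eq:L}, each of them
contributes to $\log Z_F$ at most
\[
 \tfrac\gamma2|S|^{1/4}\le\tfrac\gamma2|S|^{1-3/(2s)}
 =\tfrac\gamma2\sum_{v\in S}f_u(v).
\]
Apply Theorem~\ref{thm:matching} to what remains, ignoring isolated vertices.
A vertex $(u,S)$ that now has degree $d\ge1$ contributes
$\frac12\psi_d\le\frac\gamma2|S|^{1-1/s}=\frac\gamma2\sum_{v\in S}f_u(v)$.
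\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}\label{sec:weighted}

In view of Lemma~\ref{lem:split}, the proposition follows from the next
lemma.

\begin{lemma}\label{lem:weighted}
We have $\sum_uw(u)\le\kappa N+O(N/R)$.
\end{lemma}

\begin{proof}
Let $A_0=\{u:w(u)>(1+1/R)\kappa\nu\}$. Since $w(u)\le R\nu$ for all $u$, it
suffices to show that $|A_0|<n/R^2$. Suppose otherwise.

\smallskip\noindent\emph{Step 1: sampling.}
Form $A'$ by keeping each element of $A_0$ independently with probability
$R^{-3}$. For $u\in A'$, let $B_u$ consist of those $v\in N_C(u)$ for which
no $\Gamma$-neighbor of $uv$ has an endpoint in $A'\setminus\{u\}$. Given
$u\in A'$, each $v\in N_C(u)$ is excluded with probability at most $2R^{-2}$.
By Markov's inequality, with conditional probability at least $\frac12$,
\begin{equation}\label{eq:retained}
 \sum_{v\in B_u}f_u(v)\ge(1-4R^{-2})(1+1/R)\kappa\nu.
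\end{equation}
Fix an outcome in which the set $A$ of those $u\in A'$
satisfying~\eqref{eq:retained} has size $m\ge n/(2R^5)$.

Below, $U$ always denotes an $s$-subset of $A$. Let
$B(U)=\bigcap_{u\in U}B_u$, and let $\Gamma_U$ be the graph on $B(U)$ of
pairs that conflict at some $u\in U$. For distinct $u,u'\in U$ and any
$v,v'\in B(U)$, the edges $uv$ and $u'v'$ are not adjacent in $\Gamma$. So
Proposition~\ref{prop:containers}(b) gives $\alpha(\Gamma_U)\le t-1$. As
$\Delta(\Gamma_U)\le sR$, it follows that $|B(U)|=O(R)$.

\smallskip\noindent\emph{Step 2: few sets are bad.}
Call $U$ \emph{good} if $\Gamma_U\subseteq D$, and \emph{bad} otherwise. Let
$a(v,v')$ count the $u\in A$ with $v,v'\in B_u$. Then
\[
 \sum_{\{v,v'\}}\binom{a(v,v')}s=\sum_U\binom{|B(U)|}2=O(R^2n^s).
\]
Since $a^s\le s^s\bigl(\binom as+1\bigr)$, also $\sum a(v,v')^s=O(R^2n^s)$.
By~\eqref{eq:conflicts} and $\nu^s=n^{s-1}$,
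\[
 \sum_{vv'\notin D}c(v,v')^s\le(\theta\nu)^{s-1}R^2n\nu=\theta^{s-1}R^2n^s.
\]
H\"older's inequality now bounds the number of bad sets by
\begin{equation}\label{eq:bad}
 \sum_{vv'\notin D}c(v,v')\,a(v,v')^{s-1}=O(\theta^{1/2}R^2n^s)
 =O(R^{-s-1}m^s).
\end{equation}

\smallskip\noindent\emph{Step 3: double counting.}
Let $\cT_j$ be the set of $j$-tuples of distinct vertices that are pairwise
nonadjacent in $D$. For $\bv=(v_1,\ldots,v_j)\in\cT_j$ and $u\in A$, let
$x_u(\bv)=\prod_if_u(v_i)$ if all $v_i$ lie in $B_u$, and $x_u(\bv)=0$
otherwise. Put
\[
 X(\bv)=\sum_{u\in A}x_u(\bv),\qquad
 \Sigma_j=\sum_{\bv\in\cT_j}X(\bv)^s,\qquad
 \Lambda_j=s!\sum_U\sum_{\bv\in\cT_j}\prod_{u\in U}x_u(\bv).
\]
Thus $\Sigma_0=m^s$ and $\Lambda_j\le\Sigma_j$.

Let $j\le s-2$ and $\bv\in\cT_j$. All but at most $s(r+1)=o(\nu/R)$ vertices
$v$ satisfy $(\bv,v)\in\cT_{j+1}$. Summing over these $v$ and
using~\eqref{eq:retained} and $f_u\le1$, we get
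$\sum_vX(\bv,v)\ge\kappa'\nu X(\bv)$, where $\kappa'=(1+\frac1{2R})\kappa$.
By convexity, $\sum_vX(\bv,v)^s\ge\kappa'^sX(\bv)^s$. Hence
\begin{equation}\label{eq:growth}
 \Sigma_{s-2}\ge m^s,\qquad\Sigma_{s-1}\ge\kappa'^s\,\Sigma_{s-2}.
\end{equation}
As $0\le x_u\le1$, choosing the elements of $U$ one at a time shows that
$s!\sum_U\prod_{u\in U}x_u(\bv)\ge\max\{X(\bv)-s,0\}^s$. Minkowski's
inequality and $|\cT_{s-1}|\le\nu^s$ then give
\begin{equation}\label{eq:minkowski}
 \Sigma_{s-1}^{1/s}\le\Lambda_{s-1}^{1/s}+s\nu.
\end{equation}

Now let $U$ be good, and let $\bv\in\cT_{s-2}$ have all its entries in
$B(U)$. Put $Y=\{v\in B(U):(\bv,v)\in\cT_{s-1}\}$. An independent set of
$D[Y]$ together with the entries of $\bv$ is independent in $\Gamma_U$, so
$\alpha(D[Y])\le t-s+1$. By AM--GM and~\eqref{eq:independence},
\[
 \sum_{v\in Y}\prod_{u\in U}f_u(v)
 \le\frac1s\sum_{u\in U}\sum_{v\in Y}g_u(v)\le\kappa^s.
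\]
So the good sets contribute at most $\kappa^s\Lambda_{s-2}$ to
$\Lambda_{s-1}$. Each bad set contributes $O(R^{s-1})$.
By~\eqref{eq:bad} and~\eqref{eq:growth},
\[
 \Lambda_{s-1}\le\kappa^s\Sigma_{s-2}+O(R^{-2}m^s)
 \le\bigl(\kappa^s+O(R^{-2})\bigr)\Sigma_{s-2}.
\]
Combining this with~\eqref{eq:growth} and~\eqref{eq:minkowski} yields
$\kappa'\le\kappa+O(R^{-2})+s\nu/m$. Since
$\nu/m\le2R^5n^{-1/s}=O(R^{-2})$, this contradicts
$\kappa'=\kappa+\kappa/(2R)$.
\end{proof}

\section{The sharp bound for matchings}\label{sec:matching}

In this section $\lambda$ is a variable and primes denote derivatives in
$\lambda$. Recall that $\psi_d=\frac1d\log Z_d$ for $d\ge1$. The induction
will create isolated vertices, and we give them the value
$\psi_0=2\psi_1-\psi_2$. For $d\ge1$ put
\[
 \delta_d=\psi_d-\psi_{d-1},\qquad
 \rho_d=\frac{Z_d}{\lambda Z_{d-1}},\qquad\pi_d=\frac d{\rho_d},
\]
so that $\delta_1=\delta_2$. Counting matchings with one marked edge gives,
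for every graph $F$,
\begin{equation}\label{eq:derivative}
 Z_F'=\sum_{xy\in E(F)}Z_{F-x-y}.
\end{equation}
In particular $Z_d'=d^2Z_{d-1}$. Hence, for $d\ge1$,
\begin{equation}\label{eq:identities}
 \lambda\psi_d'=\pi_d,\qquad
 \psi_{d-1}+d\delta_d=d\psi_d-(d-1)\psi_{d-1}=\log(\lambda\rho_d).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:matching}}\label{sec:flow}

Everything we need about these sequences is contained in the next lemma,
whose proof is given in Section~\ref{sec:scalar}.

\begin{lemma}\label{lem:increments}
Let $\lambda>0$. Then $0<\delta_d<1/d$ for all $d\ge1$. The sequence
$\delta_d$ is strictly decreasing for $d\ge2$. For $d\ge1$, the sequence
$1/d-\delta_d$ is strictly decreasing and $\rho_d$ is strictly increasing.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:matching} assuming Lemma~\ref{lem:increments}]
For any graph $F$, possibly with isolated vertices, let
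\[
 U_F=\exp\Bigl(\frac12\sum_{v\in V(F)}\psi_{d_F(v)}\Bigr).
\]
We have $\lambda\psi_0'=2/\rho_1-2/\rho_2>0$, so $\psi_0>0$ for $\lambda>0$.
We will show that
\begin{equation}\label{eq:supersolution}
 \sum_{xy\in E(F)}U_{F-x-y}\le U_F'.
\end{equation}
This implies $Z_F\le U_F$ by induction on $e(F)$. Indeed,
\eqref{eq:derivative} and the induction hypothesis give $Z_F'\le U_F'$, and
both functions equal $1$ at $\lambda=0$.

For a non-isolated vertex $x$, abbreviate $d_x=d_F(x)$,
$\delta_x=\delta_{d_x}$ and $\pi_x=\pi_{d_x}$, and put
\[
 \sigma_x=\sum_{y\in N_F(x)}\delta_y,\qquad
 \xi_x=d_x\delta_x-\sigma_x,\qquad
 g_x=\frac{\pi_x}{d_x}e^{\xi_x}.
\]
By~\eqref{eq:identities}, $g_x=\lambda\exp(-\psi_{d_x-1}-\sigma_x)$.

Let $xy$ be an edge, and delete $x$ and $y$. The term $\psi_{d_z}$ of another
vertex $z$ drops by $\delta_z$ if $z$ is adjacent to one of them, and by
$\delta_{d_z}+\delta_{d_z-1}\ge2\delta_z$ if it is adjacent to both. So
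$\sum_v\psi_{d_F(v)}$ drops by at least
\[
 \psi_{d_x}+\psi_{d_y}+(\sigma_x-\delta_y)+(\sigma_y-\delta_x)
 =\psi_{d_x-1}+\sigma_x+\psi_{d_y-1}+\sigma_y,
\]
and therefore
\begin{equation}\label{eq:ratio}
 \lambda\,U_{F-x-y}/U_F\le\sqrt{g_xg_y}.
\end{equation}

For adjacent $x$ and $y$, define $T_{xy}=1+d_x(\delta_y-\delta_x)$. This is
positive because $d_x\delta_x<1$. Expanding the product,
\begin{equation}\label{eq:product}
 T_{xy}T_{yx}=1+d_xd_y(\delta_y-\delta_x)
 \Bigl(\bigl(\tfrac1{d_y}-\delta_y\bigr)-\bigl(\tfrac1{d_x}-\delta_x\bigr)\Bigr)
 \ge1,
\end{equation}
since $\delta_d$ and $1/d-\delta_d$ are both nonincreasing. Hence
$\sqrt{g_xg_y}\le\frac12(g_xT_{xy}+g_yT_{yx})$. We also have
$\sum_{y\in N_F(x)}T_{xy}=d_x(1-\xi_x)$, and $e^\xi(1-\xi)\le1$ for all real
$\xi$. With $x$ ranging over the non-isolated vertices in the last two sums,
\begin{equation}\label{eq:sum}
 \sum_{xy\in E(F)}\sqrt{g_xg_y}
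 \le\frac12\sum_x\pi_xe^{\xi_x}(1-\xi_x)
 \le\frac12\sum_x\pi_x\le\frac{\lambda U_F'}{U_F}.
\end{equation}
The last step uses~\eqref{eq:identities} and $\psi_0'>0$. Together
with~\eqref{eq:ratio}, this proves~\eqref{eq:supersolution}.

Equality clearly holds for disjoint unions of balanced complete bipartite
graphs. Conversely, suppose that $Z_F(\lambda_0)=U_F(\lambda_0)$. Then all
the inequalities above are equalities on $(0,\lambda_0]$, and
$Z_{F-x-y}=U_{F-x-y}$ there for every edge $xy$. Equality in~\eqref{eq:sum}
means that $F$ has no isolated vertex, that all $\xi_x$ vanish, and that
$T_{xy}T_{yx}=1$ and $g_xT_{xy}=g_yT_{yx}$ on every edge.
By~\eqref{eq:product}, $\delta_x=\delta_y$. Then $T_{xy}=T_{yx}=1$, so
$\rho_{d_x}=\rho_{d_y}$ and $d_x=d_y$. Thus adjacent vertices of $F$ have
equal degrees. The same conclusions hold for each $F-x-y$.

Consider an edge $xy$ in a $d$-regular component. If $x$ and $y$ had a common
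neighbor, equality in~\eqref{eq:ratio} would give $\delta_{d-1}=\delta_d$.
Then $d=2$ and that neighbor would be isolated in $F-x-y$. So $F$ has no
triangle. Each $z\in N_F(x)\setminus\{y\}$ now has degree $d-1$ in $F-x-y$,
and so do its neighbors there, which must therefore be adjacent to $y$ in
$F$. Hence all neighbors of $x$ have the same neighborhood, and the component
is $K_{d,d}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:increments}}\label{sec:scalar}

We first show that $\rho_d$ and $\pi_d$ are increasing and log-concave in
$d$. Let $W_d=Z_{K_{d-1,d}}$. Expanding at a vertex of $K_{d,d}$, and at a
vertex in the larger class of $K_{d,d+1}$, gives
\[
 Z_d=W_d+d\lambda Z_{d-1},\qquad W_{d+1}=Z_d+d\lambda W_d.
\]
So $W_d/Z_d=1-\pi_d$, which shows that $0<\pi_d<1$. With $\pi_0=0$, it also
gives
\begin{equation}\label{eq:rho}
 \rho_{d+1}=1/\lambda+2d+1-d\pi_d\qquad(d\ge0).
\end{equation}
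For $d\ge1$ let $q_d=1-\pi_d$, $\beta_d=1-\pi_{d-1}/\pi_d$ and
$\epsilon_d=\rho_{d+1}-\rho_d-1$. From~\eqref{eq:rho},
\[
 \epsilon_d=1-d\pi_d+(d-1)\pi_{d-1}
 =q_d-(d-1)\pi_d\beta_d=q_{d-1}-d\pi_d\beta_d,
\]
where $q_0=1$. From $\pi_d=d/\rho_d$,
\[
 (d+1)\beta_{d+1}=d+1-\pi_d\rho_{d+1}=q_d-\pi_d\epsilon_d.
\]
Substituting each of these relations into the other, we find
\begin{equation}\label{eq:recurrences}
 (d+1)\beta_{d+1}=q_d^2+(d-1)\pi_d^2\beta_d,\qquad
 \epsilon_{d+1}=q_dq_{d+1}+\pi_d\pi_{d+1}\epsilon_d,
\end{equation}
with $\beta_1=1$ and $\epsilon_1=q_1$. Both sequences are therefore positive,
so $\pi_d$ and $\rho_d$ are strictly increasing.

Each recurrence in~\eqref{eq:recurrences} writes the next term $x_{d+1}$ as a
convex combination of the current term $x_d$ and a number $x_d^*$, where
\[
 \frac1{\beta_d^*}=\frac2{q_d^2}+(d-1)\frac{1+\pi_d}{q_d},\qquad
 \frac1{\epsilon_d^*}=\frac1{q_d}+\frac1{q_{d+1}}-1.
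\]
In both cases $x_d^*$ is decreasing and $x_1\ge x_1^*$. If $x_d\ge x_d^*$,
then $x_d\ge x_{d+1}\ge x_d^*\ge x_{d+1}^*$. By induction, $\beta_d$ and
$\epsilon_d$ are nonincreasing.

Let $\ell_d=\log(\rho_{d+1}/\rho_d)$. It follows that both
\[
 \ell_d=\log\Bigl(1+\frac{1+\epsilon_d}{\rho_d}\Bigr)
 \quad\text{and}\quad
 \frac1d-\ell_d=\Bigl(\frac1d-\log\Bigl(1+\frac1d\Bigr)\Bigr)
 +\log\frac1{1-\beta_{d+1}}
\]
are positive and strictly decreasing in $d\ge1$. Finally,
$\psi_d=\log\lambda+\frac1d\sum_{j=1}^d\log\rho_j$, so for $d\ge2$,
\[
 \delta_d=\frac1{d(d-1)}\sum_{j=1}^{d-1}j\,\ell_j,\qquad
 \frac1d-\delta_d=\frac1{d(d-1)}\sum_{j=1}^{d-1}j\Bigl(\frac1j-\ell_j\Bigr).
\]
Each is half of the average, with weights $j$, of the first $d-1$ terms of a
positive and strictly decreasing sequence. Both are therefore positive and
strictly decreasing for $d\ge2$. The remaining claims, for $d=1$, follow from
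$\delta_1=\delta_2$.\qed

\section*{Declaration of AI use}
The arguments and the text of this paper were produced by an AI model. They
have not been refereed.

\begin{thebibliography}{99}
\bibitem{AF} N.~Alon and S.~Friedland, The maximum number of perfect
matchings in graphs with a given degree sequence,
\emph{Electron. J. Combin.} 15 (2008), N13.
\bibitem{BBS} J.~Balogh, B.~Bollob\'as and M.~Simonovits, The typical
structure of graphs without given excluded subgraphs,
\emph{Random Structures Algorithms} 34 (2009).
\bibitem{BSmm} J.~Balogh and W.~Samotij, The number of $K_{m,m}$-free graphs,
\emph{Combinatorica} 31 (2011).
\bibitem{BSst} J.~Balogh and W.~Samotij, The number of $K_{s,t}$-free graphs,
\emph{J. London Math. Soc.} 83 (2011).
\bibitem{Bregman} L.~M. Br\'egman, Some properties of nonnegative matrices
and their permanents, \emph{Soviet Math. Dokl.} 14 (1973).
\bibitem{Brown} W.~G. Brown, On graphs that do not contain a Thomsen graph,
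\emph{Canad. Math. Bull.} 9 (1966).
\bibitem{CS} M.~Campos and W.~Samotij, Towards an optimal hypergraph
container lemma, arXiv:2408.06617.
\bibitem{CGT} T.~Carroll, D.~Galvin and P.~Tetali, Matchings and independent
sets of a fixed size in regular graphs,
\emph{J. Combin. Theory Ser. A} 116 (2009).
\bibitem{DJP} E.~Davies, M.~Jenssen and W.~Perkins, A proof of the upper
matching conjecture for large graphs,
\emph{J. Combin. Theory Ser. B} 151 (2021).
\bibitem{DJPR} E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts, Independent
sets, matchings, and occupancy fractions,
\emph{J. London Math. Soc.} 96 (2017).
\bibitem{FMS} A.~Ferber, G.~McKinley and W.~Samotij, Supersaturated sparse
graphs and hypergraphs, \emph{Int. Math. Res. Not.} (2020).
\bibitem{FKM} S.~Friedland, E.~Krop and K.~Markstr\"om, On the number of
matchings in regular graphs, \emph{Electron. J. Combin.} 15 (2008), R110.
\bibitem{FurediUpper} Z.~F\"uredi, An upper bound on Zarankiewicz' problem,
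\emph{Combin. Probab. Comput.} 5 (1996).
\bibitem{FurediLower} Z.~F\"uredi, New asymptotics for bipartite Tur\'an
numbers, \emph{J. Combin. Theory Ser. A} 75 (1996).
\bibitem{IK} L.~Ilinca and J.~Kahn, Asymptotics of the upper matching
conjecture, \emph{J. Combin. Theory Ser. A} 120 (2013).
\bibitem{KST} T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an, On a problem of
K.~Zarankiewicz, \emph{Colloq. Math.} 3 (1954).
\bibitem{MS} R.~Morris and D.~Saxton, The number of $C_{2\ell}$-free graphs,
\emph{Adv. Math.} 298 (2016).
\bibitem{SSSZ} A.~Sah, M.~Sawhney, D.~Stoner and Y.~Zhao, The number of
independent sets in an irregular graph,
\emph{J. Combin. Theory Ser. B} 138 (2019).
\bibitem{Schrijver} A.~Schrijver, A short proof of Minc's conjecture,
\emph{J. Combin. Theory Ser. A} 25 (1978).
\bibitem{Yang1} T.~Yang, The number of $C_4$-free graphs, arXiv:2610.39595.
\bibitem{Yang2} T.~Yang, Hypergraph containers with deferred constraints,
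arXiv:2611.39808.
\end{thebibliography}

\end{document}
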